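\documentclass[12pt, a4paper, twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Ycal}{\mathcal{Y}}

\begin{document}

\title{The Zarankiewicz problem for sets of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of permutations shatters $s$ positions and $s$ letters if each of the $s!$ ways of
putting these letters on these positions appears in some member of the set.
For $s=2$, the sets that shatter nothing are the reverse-free sets.
We prove that, for all $2 \le s \le n$, the largest set of $n$-permutations with no shattered
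$s \times s$ square has size between $n!\,(e^2 n)^{-n/s}$ and $n!\,(s^{40}/n)^{n/s}$.
The same bounds hold when a Latin square of order $s$ is forbidden.
Thus the K\H{o}v\'ari--S\'os--Tur\'an exponent $1-1/s$ is attained by sets of permutations
for every $s$.
We also solve the problem, up to an exponential factor, for words and in every dimension $r$.
The exponent is $r-1-1/(s+s^2+\dots+s^{r-1})$, and for $r \ge 3$ this is larger than
what any box-free matrix can give.
\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$. Given $r \ge 2$, the elements of
\[
\Omega = [n]^{r-1} \times [k]
\]
are called \emph{cells}, and the last coordinate of a cell is its \emph{position}.
A \emph{word} consists of $k$ cells, one on each position, and a \emph{code} is a set of words.
A set of cells is \emph{repetition-free} if no two of its cells agree in any coordinate.
For $r=2$ we obtain the usual words of length $k$ over the alphabet $[n]$,
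and the repetition-free words with $k=n$ are the permutations.
For general $r$, the repetition-free words with $k=n$ are the $r$-dimensional permutation matrices,
that is, the $(r-1)$-tuples of permutations.

An \emph{$s$-box} is a product $B_1 \times \dots \times B_r \subseteq \Omega$ of sets of size $s$.
Its \emph{diagonals} are its repetition-free subsets of size $s$.
A code \emph{realizes} a diagonal if one of its words contains it.
The code \emph{shatters} a box if it realizes all diagonals of the box,
and it \emph{covers} the box if every cell of the box lies on a realized diagonal of the box.
Let $\overline{F}_{r,s}(n,k)$ be the largest number of words in a code that shatters no $s$-box.
Let $F_{r,s}(n,k)$ be the same maximum for codes consisting of repetition-free words.

A $2 \times 2$ box has two diagonals. Hence for $r=s=2$ we forbid two words in which two distinct
letters exchange their positions; such words are said to have a \emph{reverse}.
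The resulting \emph{reverse-free} codes were first studied by
F\"uredi, Kantor, Monti and Sinaimeri~\cite{FKMS}.
Cibulka~\cite{Cibulka} proved that, for $n \ge k$, both $F_{2,2}(n,k)$ and $\overline{F}_{2,2}(n,k)$
are $n^k k^{-k/2} e^{O(k)}$.
A different notion of shattering, which records only the relative order of the letters,
was investigated by Raz~\cite{Raz} and by Cibulka and Kyn\v{c}l~\cite{CK}.

The construction in~\cite{Cibulka} takes all permutations supported on the incidence matrix of a
projective plane. For general $s$, it would need an $n \times n$ matrix with about $n^{2-1/s}$ ones
and with no $s \times s$ submatrix full of ones.
By the theorem of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}, there can be no more ones than this,
up to a constant factor.
Whether their bound can be attained is the central question of the Zarankiewicz problem.
The answer is positive for $s=2$ and $s=3$~\cite{Brown} and, to our knowledge, unknown for every $s \ge 4$.

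We show that the problem for sets of permutations can be solved for every $s$ without such matrices.
The bounds are uniform in $s$.

\begin{theorem}
\label{thm:perm}
For all $2 \le s \le n$,
\[
n! \left(\frac{1}{e^2 n}\right)^{n/s} \le F_{2,s}(n,n) \le n! \left(\frac{s^{40}}{n}\right)^{n/s}.
\]
\end{theorem}

Our second theorem treats words and all dimensions. Throughout the paper,
\[
\sigma = s + s^2 + \dots + s^{r-1}.
\]

\begin{theorem}
\label{thm:words}
Fix $r,s \ge 2$. For all $n \ge k$,
\[
n^{(r-1)k} k^{-k/\sigma} e^{-O(k)} \le F_{r,s}(n,k) \le \overline{F}_{r,s}(n,k)
\le n^{(r-1)k} k^{-k/\sigma} e^{O(k)}.
\]
For $r=2$ and arbitrary $n$ and $k$,
\[
\overline{F}_{2,s}(n,k) = \left(\max\{n k^{-1/s}, 1\}\right)^k e^{O(k)}.
\]
\end{theorem}

The lower bounds of both theorems form Corollary~\ref{cor:lb} in Section~\ref{sec:lb}.
The upper bounds are Claims~\ref{cl:ubwords} and~\ref{cl:ubperm} in Section~\ref{sec:ub}.
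The codes that we construct do not even cover an $s$-box.
Consequently, the theorems remain true if we forbid any given collection of diagonals whose union
is the whole box. For example, we may forbid $s$ permutations whose restrictions to some $s$ positions
are the rows of a Latin square.

Theorem~\ref{thm:perm} gives the asymptotic formula
\[
\log \frac{n!}{F_{2,s}(n,n)} = (1+o(1)) \frac{n \log n}{s} \qquad \text{whenever } s = n^{o(1)}.
\]
Solving the two bounds for $s$, we obtain an analogue of the Sauer--Shelah lemma
with a sharp constant.

\begin{corollary}
Fix $D>1$. Every set of at least $n!/D^n$ permutations of $[n]$ shatters an $s$-box with
$s = (1-o(1)) \log n / \log D$.
Some set of at least this size shatters no $s$-box with $s = (1+o(1)) \log n / \log D$.
\end{corollary}

In higher dimensions, the problem for codes and the problem for matrices have different answers.
Erd\H{o}s~\cite{Erdos} proved that a subset of $[n]^r$ containing no $s$-box has
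$O(n^{r-1/s^{r-1}})$ cells. Such a set contains at most
\[
n^{(r-1-1/s^{r-1})n} e^{O(n)}
\]
words. For $r \ge 3$ we have $\sigma > s^{r-1}$, so the codes of Theorem~\ref{thm:words} are much larger.
For $r=3$ and $s=2$, the largest code has size $n^{11n/6} e^{O(n)}$,
whereas box-free matrices give at most $n^{7n/4} e^{O(n)}$.

We also consider the opposite requirement.
A set of permutations is \emph{full of flips} if every two of its members have a reverse,
and $G(n,n)$ denotes the maximum size of such a set of $n$-permutations.
Lindzey~\cite{Lindzey} recently proved K\"orner's conjecture that $G(n,n)$ is at most exponential
by showing that $G(n,n) \le 2^{n-1}$.
The best earlier lower bound that we know of is of order $8^{n/5} \approx 1.516^n$~\cite{FKMS}.
A short construction in Section~\ref{sec:flips} raises the base to $4^{1/3} \approx 1.587$.

\begin{theorem}
\label{thm:flips}
For every $n$, we have $G(n,n) \ge 4^{\lfloor (n-1)/3 \rfloor}$.
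\end{theorem}

We do not determine the growth rate of $G(n,n)$ or the exponential factors in
Theorem~\ref{thm:words}. We have not optimized the power of $s$ in Theorem~\ref{thm:perm}.

The \emph{density} of a set $C \subseteq \Omega$ is $|C|/|\Omega|$. Logarithms are natural.

\section{Lower Bound}
\label{sec:lb}

The classical probabilistic construction for the Zarankiewicz problem takes a random matrix and
deletes a cell from each box that it contains. This requires the boxes to be fewer than the cells,
and so it falls short of the K\H{o}v\'ari--S\'os--Tur\'an bound.
We keep all the cells and delete words instead.
A box then affects only the words that contain one of its diagonals,
and we can afford to lose all but an exponentially small fraction of the words.
This permits a denser matrix.

We use the inequality of Harris~\cite{Harris}: for a random subset with independently chosen elements,
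the probability that several decreasing events all occur is at least the product of their probabilities.

\begin{lemma}
\label{lem:lb}
Let $r,s \ge 2$. Every code $\Wcal$ has a subset that covers no $s$-box and has size at least
\[
|\Wcal| \, k^{-k/\sigma} e^{-2k/s}.
\]
\end{lemma}

\begin{proof}
If $k<s$, there are no $s$-boxes, so let $k \ge s$.
Form a random set $U \subseteq \Omega$ by taking each cell independently with probability
$q=k^{-1/\sigma}$.
Let $\Fcal$ consist of the words $w \in \Wcal$ such that $w \subseteq U$ and
$w$ contains no diagonal of an $s$-box lying in $U$.

Suppose that $\Fcal$ covers an $s$-box $B$.
Each cell of $B$ belongs to a word of $\Fcal$, so $B \subseteq U$.
Some word of $\Fcal$ also contains a diagonal of $B$, contrary to the definition of $\Fcal$.
Thus $\Fcal$ covers no $s$-box.

Fix $w \in \Wcal$ and condition on the event $w \subseteq U$, which has probability $q^k$.
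A diagonal determines its box, so at most $\binom{k}{s}$ boxes have a diagonal in $w$.
Since $w$ has only one cell on each position, each of these boxes has exactly
$s^r-s=(s-1)\sigma$ cells outside $w$.
It therefore lies in $U$ with conditional probability
\[
q^{(s-1)\sigma} = k^{1-s} \le \frac12 .
\]
The event that a box does not lie in $U$ is decreasing.
The inequality of Harris and the estimate $1-x \ge e^{-2x}$ for $0 \le x \le 1/2$ give
\[
\Pr(w \in \Fcal) \ge q^k \left(1-k^{1-s}\right)^{\binom{k}{s}}
\ge q^k e^{-2k/s!} \ge k^{-k/\sigma} e^{-2k/s}.
\]
For some $U$, the size of $\Fcal$ is at least its expectation.
\end{proof}

\begin{corollary}
\label{cor:lb}
The lower bounds in Theorems~\ref{thm:perm} and~\ref{thm:words} are attained by codes
that cover no $s$-box.
\end{corollary}

\begin{proof}
For Theorem~\ref{thm:perm}, we apply Lemma~\ref{lem:lb} to the set of all permutations; here $\sigma=s$.
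For the first part of Theorem~\ref{thm:words}, we apply it to the set of all repetition-free words,
whose size is
\[
\bigl(n(n-1)\cdots(n-k+1)\bigr)^{r-1} \ge (n!)^{(r-1)k/n} \ge (n/e)^{(r-1)k}.
\]
For the second part, we apply it to the set of all $n^k$ words, or we take a single word.
\end{proof}

\section{Upper Bound}
\label{sec:ub}

The proof for $r=s=2$ in~\cite{Cibulka} counts the $2 \times 2$ boxes in a dense matrix and then
gradually thins out the matrix, by a method of Raz~\cite{Raz}.
We keep this plan, and carry out the thinning by the method of hypergraph containers~\cite{BMS,ST}.
For this purpose, we need boxes that are not concentrated on a few small sets of cells.
Statements of this kind are called balanced supersaturation theorems; see Morris and Saxton~\cite{MS}
and, for complete partite hypergraphs, Corsten and Tran~\cite{CT}.
We prove a version whose constants are polynomial in $s$ when $r=2$.
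The proof is a weighted form of the argument of Erd\H{o}s~\cite{Erdos},
in which a box is built one coordinate at a time.

We write $n_1=\dots=n_{r-1}=n$ and $n_r=k$, and we use the constants
\[
K = 2(es)^{2s^{r-2}}, \qquad M = 4s^{3r}K^r, \qquad A = 64 s^3 M .
\]
For $r=2$, we have $A=2^{10}e^4s^{13}$.

\begin{lemma}
\label{lem:random}
Let $C \subseteq \Omega$ have density $\rho>0$.
There are numbers $L_i \ge n_i \rho^{s^{i-1}}/K$ and random elements $x_i^a \in [n_i]$,
where $i \in [r]$ and $a \in [s]$, with the following properties.
\begin{enumerate}
\item[(i)] All the cells $(x_1^{a_1},\dots,x_r^{a_r})$ lie in $C$.
\item[(ii)] Let $J_1,\dots,J_r$ be nonempty subsets of $[s]$.
The probability that the elements $x_i^a$ with $i \in [r]$ and $a \in J_i$ take any prescribed values
is at most
\[
\frac{s^r}{|C|} \prod_{i=1}^{r} L_i^{1-|J_i|}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=0,\dots,r$, we construct a random element $Z_i$ of the set
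\[
[n_1]^s \times \dots \times [n_i]^s \times [n_{i+1}] \times \dots \times [n_r],
\]
whose size we denote by $N_i$.
Thus $Z_i$ has $s$ entries in each of the first $i$ coordinates and one entry in each of the others.
We maintain two properties.
First, every cell formed by selecting one entry in each coordinate lies in $C$.
Second, if we prescribe the entries indexed by a nonempty set $J_h$ in each coordinate $h \le i$
and the single entry in each coordinate $h>i$, then $Z_i$ agrees with the prescription
with probability at most
\begin{equation}
\label{eq:stage}
\frac{s^i}{|C|} \prod_{h=1}^{i} L_h^{1-|J_h|}.
\end{equation}
Let $\mu_i$ be the value of~\eqref{eq:stage} for $J_1=\dots=J_i=[s]$.
Then $Z_i$ takes each value with probability at most $\mu_i$. We put $\rho_i=1/(N_i\mu_i)$.

Let $Z_0$ be a uniformly random cell of $C$, so that $\rho_0=\rho$.
Given $Z_{i-1}$, we set
\[
L_i = \left(1-\frac1s\right) n_i \rho_{i-1}.
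\]
Write $Z_{i-1}=(Y,x)$, where $x$ is the entry in coordinate $i$ and $Y$ consists of the other entries.
Call a value $y$ of $Y$ \emph{heavy} if $\Pr(Y=y) \ge L_i\mu_{i-1}$.
The remaining values have total probability at most $(N_{i-1}/n_i)L_i\mu_{i-1}=1-1/s$.
Hence $Y$ is heavy with probability at least $1/s$.
For every heavy $y$ and every $v$, we have $\Pr(x=v \mid Y=y) \le 1/L_i$.

To obtain $Z_i$, we sample $y$ from the distribution of $Y$ conditioned on being heavy.
We then sample $x_i^1,\dots,x_i^s$ independently from the distribution of $x$ given $Y=y$.
The first property is preserved.
To verify the second, consider a prescription, and let $\Ycal$ be the set of values of $Y$ that agree with it.
Let $v$ be the value prescribed for one of the entries in coordinate $i$.
Given a heavy $y$, each of the other $|J_i|-1$ prescribed entries in this coordinate is matched
with probability at most $1/L_i$.
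So the probability of agreement is at most
\[
s \, L_i^{1-|J_i|} \Pr(Y \in \Ycal,\ x=v),
\]
and~\eqref{eq:stage} follows from the corresponding bound for $Z_{i-1}$.

The entries of $Z_r$ satisfy (i) and (ii). It remains to estimate $L_i$.
Since $N_i=N_{i-1}n_i^{s-1}$ and $\mu_i=s\mu_{i-1}L_i^{1-s}$,
\[
\rho_i = \frac{\rho_{i-1}}{s}\left(\frac{L_i}{n_i}\right)^{s-1}
= \frac{\rho_{i-1}^s}{s}\left(1-\frac1s\right)^{s-1} \ge \frac{\rho_{i-1}^s}{es}.
\]
By induction, $\rho_i \ge \rho^{s^i}(es)^{-(s^i-1)/(s-1)}$.
For $i \le r-1$, we have $(s^i-1)/(s-1) \le 2s^{r-2}$.
Therefore $L_i \ge n_i\rho_{i-1}/2 \ge n_i\rho^{s^{i-1}}/K$ for all $i \in [r]$.
\end{proof}

\begin{lemma}
\label{lem:box}
Let $\tau>0$ and let $C \subseteq \Omega$ have density $\rho$, where
\[
n\rho^{s^{r-2}} \ge M, \qquad k\rho^{\sigma} \ge M, \qquad \tau|C|\rho^{\sigma} \ge M.
\]
Let $\Gcal$ be a family of subsets of $C$, each of size at least $2$, such that
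$\sum_{E \in \Gcal}\tau^{|E|} \le \tau|C|$.
Then $C$ contains an $s$-box none of whose diagonals contains a member of $\Gcal$.
\end{lemma}

\begin{proof}
Take the random elements from Lemma~\ref{lem:random} and let
$B=\prod_{i=1}^r\{x_i^1,\dots,x_i^s\}$. Then $B \subseteq C$.
The first two assumptions imply $L_i \ge M/K \ge 4s^{3r}$ for every $i$.
The product $Q=L_1\cdots L_r$ is at least $|\Omega|\rho^{1+\sigma}/K^r=|C|\rho^\sigma/K^r$,
so the third assumption implies $\tau Q \ge 4s^{3r}$.

Fix $i$ and $a \ne b$. We apply (ii) with $J_i=\{a,b\}$ and $J_h=\{1\}$ for $h \ne i$,
and sum over the cells of $C$. This gives $\Pr(x_i^a=x_i^b) \le s^r/L_i$.
Hence the probability that $B$ is not an $s$-box is at most
\[
r s^2 \cdot \frac{s^r}{4s^{3r}} \le \frac14 .
\]

Only the repetition-free members of $\Gcal$ can lie in a diagonal.
Let $E$ be such a member and let $j=|E|$.
If $E \subseteq B$, then for each $i$ the $j$ distinct $i$-th coordinates of the cells of $E$
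occur among $x_i^1,\dots,x_i^s$.
There are at most $s^{rj}$ ways to choose the indices at which they occur.
Using (ii) and $j+1 \le 3(j-1)$, we obtain
\[
\Pr(E \subseteq B) \le \frac{s^{r(j+1)}}{|C|\,Q^{j-1}}
\le \frac{1}{|C|}\left(\frac{s^{3r}}{Q}\right)^{j-1}
\le \frac{\tau^{j}}{4\tau|C|}.
\]
These probabilities sum to at most $1/4$.
So with probability at least $1/2$, the set $B$ is a box with the required property.
\end{proof}

A set of vertices of a hypergraph is \emph{independent} if it contains no edge.
We use the following container theorem~\cite[Theorem~A]{CS}.

\begin{theorem}[Campos, Samotij]
\label{thm:CS}
Let $\Hcal$ be an $s$-uniform hypergraph on a finite set $V$ and let $0<\tau \le 1/(8s^2)$.
There are a family $\Scal$ of subsets of $V$ and a function $f \colon \Scal \to 2^V$
with the following properties.
\begin{enumerate}
\item[(a)] Every independent set $I$ satisfies $S \subseteq I \subseteq f(S)$ for some $S \in \Scal$.
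\item[(b)] Every $S \in \Scal$ has at most $8s^2\tau|V|$ elements.
\item[(c)] For every $S \in \Scal$, there is a family $\Gcal$ of subsets of $f(S)$,
each of size at least $2$, such that $\sum_{E \in \Gcal}\tau^{|E|} \le \tau|f(S)|$ and
every edge of $\Hcal$ lying in $f(S)$ contains a member of $\Gcal$.
\end{enumerate}
\end{theorem}

The rest of the proof goes as follows.
The words of a code are independent in the hypergraph of the diagonals that the code does not realize.
Theorem~\ref{thm:CS} and Lemma~\ref{lem:box} show that a few cells of a word determine
a sparser set containing the whole word.
We repeat this until the density is of order $k^{-1/\sigma}$.
The numbers of cells revealed in the steps form a geometric sequence.
As in~\cite{MS}, we use the fact that the revealed cells belong to the word,
so that their positions need not be counted again at the end.

Fix a code $\Fcal$ that shatters no $s$-box. Let
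\[
p=\max\left\{(A/k)^{1/\sigma},\ (M/n)^{1/s^{r-2}}\right\}
\qquad\text{and}\qquad d=pn^{r-1},
\]
so that $p|\Omega|=dk$. For $j \ge 0$, let
\[
p_j=2^{j/\sigma}p \qquad\text{and}\qquad b_j=\frac{k}{2^{j+1}s}.
\]

\begin{claim}
\label{cl:step}
Let $j \ge 1$ and let $V \subseteq \Omega$ have density at most $p_j$.
To every $S \subseteq V$ we can assign a set $V(S) \subseteq V$ of density at most $p_{j-1}$
so that the following holds.
Every $w \in \Fcal$ contained in $V$ satisfies $S \subseteq w \subseteq V(S)$
for some $S$ with $|S| \le b_j$.
\end{claim}

\begin{proof}
If $V$ has density at most $p_{j-1}$, we put $V(S)=V$ and use $S=\emptyset$.
So we may assume that $p \le p_{j-1}<1$. In particular, $d \ge np^{s^{r-2}} \ge M \ge 1$.

Let $\Hcal$ be the hypergraph on $V$ whose edges are the diagonals of $s$-boxes that lie in $V$
and are not realized by $\Fcal$.
Every word of $\Fcal$ contained in $V$ is independent in $\Hcal$.
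Since $\Fcal$ shatters no $s$-box, every $s$-box contained in $V$ has a diagonal in $\Hcal$.
Let
\[
\tau=\frac{M}{|\Omega|\,p_{j-1}^{\sigma+1}}.
\]
As $p^\sigma \ge A/k$, we have $\tau \le M/(dA) \le 1/(8s^2)$, and Theorem~\ref{thm:CS} applies.
Every $S \in \Scal$ satisfies
\[
|S| \le 8s^2\tau p_j|\Omega| \le \frac{16s^2M}{p_{j-1}^{\sigma}}
\le \frac{16s^2Mk}{2^{j-1}A}=b_j .
\]

Suppose that $C=f(S)$ has density $\rho>p_{j-1}$ for some $S \in \Scal$.
The three assumptions of Lemma~\ref{lem:box} hold by the choice of $p$ and $\tau$.
Applied to the family $\Gcal$ from (c), the lemma gives an $s$-box in $C$
none of whose diagonals contains a member of $\Gcal$.
One of these diagonals is an edge of $\Hcal$, which contradicts (c).
We can therefore put $V(S)=f(S)$ for $S \in \Scal$ and $V(S)=\emptyset$ for all other $S$.
\end{proof}

\begin{claim}
\label{cl:pairs}
There is a family $\Pcal$ of pairs $(T,V)$ of subsets of $\Omega$,
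with $|T| \le k/(2s)$ and $|V| \le dk$,
such that every $w \in \Fcal$ satisfies $T \subseteq w \subseteq V$ for some pair in $\Pcal$, and
\[
\sum_{(T,V) \in \Pcal} d^{-|T|} \le (64es)^{k/(2s)}.
\]
\end{claim}

\begin{proof}
Call $d^{-|T|}$ the \emph{weight} of the pair $(T,V)$.
Choose $\ell \ge 0$ with $p_\ell \ge 1$.
We construct families $\Pcal_\ell,\dots,\Pcal_0$ of pairs.
In each pair $(T,V) \in \Pcal_j$, the set $T$ has size at most $b_j$ and $V$ has density at most $p_j$.
Moreover, every $w \in \Fcal$ satisfies $T \subseteq w \subseteq V$ for some pair in $\Pcal_j$.

We start with $\Pcal_\ell=\{(\emptyset,\Omega)\}$, which has weight $1$.
To obtain $\Pcal_{j-1}$, we replace each $(T,V) \in \Pcal_j$ by the pairs $(T \cup S,V(S))$,
where $S$ ranges over the subsets of $V$ of size at most $b_j$.
The required properties follow from Claim~\ref{cl:step} and from $2b_j=b_{j-1}$.

There are at most $2^{b_j}$ possibilities for $S \cap T$ and at most $|V|^t/t!$ possibilities for
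a set $S \setminus T$ of size $t$. Also $|V|/d \le 2^jk$.
For real numbers $0<b \le z$, we have
\[
\sum_{0 \le t \le b}\frac{z^t}{t!} \le \left(\frac zb\right)^b\sum_{t \ge 0}\frac{b^t}{t!}
=\left(\frac{ez}{b}\right)^b .
\]
So the replacement multiplies the total weight by at most
\[
2^{b_j}\sum_{0 \le t \le b_j}\frac{(2^jk)^t}{t!}
\le \left(\frac{2e\,2^jk}{b_j}\right)^{b_j}=\left(4es\,4^j\right)^{b_j}.
\]
Since $\sum_{j \ge 1}b_j=k/(2s)$ and $\sum_{j \ge 1}jb_j=k/s$,
the product of these factors is at most $(64es)^{k/(2s)}$. We take $\Pcal=\Pcal_0$.
\end{proof}

\begin{claim}
\label{cl:ubwords}
We have $|\Fcal| \le d^k(64e^2s)^{k/(2s)}$.
Consequently, the upper bounds in Theorem~\ref{thm:words} hold.
\end{claim}

\begin{proof}
Let $(T,V) \in \Pcal$ and $t=|T|$.
A word $w$ with $T \subseteq w \subseteq V$ is obtained by choosing a cell of $V$
on each of the $k-t$ positions not used by $T$.
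By the inequality of arithmetic and geometric means, the number of such words is at most
\[
\left(\frac{dk}{k-t}\right)^{k-t} \le d^{k-t}e^t \le d^{k-t}e^{k/(2s)}.
\]
The bound on $|\Fcal|$ follows by summing over $\Pcal$ and using Claim~\ref{cl:pairs}.

If $n \ge k$, then $p \le Ak^{-1/\sigma}$, because $M \le A$ and $s^{r-2} \le \sigma$.
Thus $d \le An^{r-1}k^{-1/\sigma}$.
If $r=2$, then $d \le A\max\{nk^{-1/s},1\}$ for all $n$ and $k$.
These estimates give the two upper bounds.
\end{proof}

When $s$ is large, we cannot afford the exponential difference between $n^n$ and $n!$.
For permutations we therefore use the theorem of Br\'egman~\cite{Bregman}:
a square $\{0,1\}$-matrix with positive row sums $m_i$ has permanent at most
$\prod_i (m_i!)^{1/m_i}$.

\begin{claim}
\label{cl:ubperm}
If $r=2$, $k=n$ and $\Fcal$ consists of permutations, then
\[
|\Fcal| \le n!\left(\frac{s^{40}}{n}\right)^{n/s}.
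\]
\end{claim}

\begin{proof}
We have
\begin{equation}
\label{eq:const}
8e^{7/2}s^{1/2}A=2^{13}e^{15/2}s^{27/2} \le 2^{24}s^{27/2} \le s^{40}.
\end{equation}
In particular, the claim is trivial for $n \le A$.
Let $n>A$. Then $p=(A/n)^{1/s}$ and $d=pn \ge A \ge s^2$.

For every integer $m \ge 1$, the bounds $m! \le e\sqrt m\,(m/e)^m$ and $1+\log\sqrt m \le \sqrt m$ give
\[
(m!)^{1/m} \le \frac me \, e^{1/\sqrt m} \le \frac{m+2\sqrt m}{e}.
\]
The last expression is an increasing concave function of $m$.

Let $(T,V) \in \Pcal$, $t=|T|$ and $d'=dn/(n-t)$, and suppose that some permutation $w$
satisfies $T \subseteq w \subseteq V$.
View $V$ as a $\{0,1\}$-matrix and remove the rows and columns used by $T$.
The remaining matrix has order $n-t$ and average row sum at most $d'$.
Its permanent is the number of permutations $w$ with $T \subseteq w \subseteq V$.
By Br\'egman's theorem, the inequality of arithmetic and geometric means, and concavity,
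this number is at most
\[
\left(\frac{d'+2\sqrt{d'}}{e}\right)^{n-t}
\le \left(\frac de\right)^{n-t}e^{t}\,e^{2n/\sqrt d}
\le \left(\frac de\right)^{n}d^{-t}\,e^{3n/s}.
\]
In the last step we used $t \le n/(2s)$ and $\sqrt d \ge s$.
Finally, $(d/e)^n=p^n(n/e)^n \le n!\,(A/n)^{n/s}$. Summing over $\Pcal$, we conclude that
\[
|\Fcal| \le n!\left(\frac An\right)^{n/s}e^{3n/s}(64es)^{n/(2s)}
= n!\left(\frac{8e^{7/2}s^{1/2}A}{n}\right)^{n/s},
\]
and~\eqref{eq:const} completes the proof.
\end{proof}

\section{Sets Full of Flips}
\label{sec:flips}

The four translations of the group $\mathbb{Z}_2^2$ form a set full of flips.
Three of the four letters already provide all the reverses,
so the position of the fourth letter can be used again.
A similar reuse of vacant positions appears in the work of K\"orner and Malvenuto~\cite{KM}
on colliding permutations.

\begin{proof}[Proof of Theorem~\ref{thm:flips}]
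Let $m=\lfloor (n-1)/3 \rfloor$ and let $a_1,a_2,a_3$ be the nonzero elements of $\mathbb{Z}_2^2$.
For every sequence $(g_1,\dots,g_m)$ of elements of $\mathbb{Z}_2^2$, we build a permutation in $m$ steps.
Before step $i$, there are $n-3(i-1) \ge 4$ vacant positions.
We identify the first four of them, in a fixed order, with the elements of $\mathbb{Z}_2^2$.
For $h=1,2,3$, we put the letter $3(i-1)+h$ on the position $a_h+g_i$.
After the last step, we place the remaining letters arbitrarily.

Take two different sequences $g$ and $g'$, and let $i$ be the first index at which they differ.
Step $i$ uses the same four positions for both of them.
The nonzero element $g_i+g'_i$ equals $a_h+a_{h'}$ for some $h \ne h'$.
Then $a_h+g_i=a_{h'}+g'_i$ and $a_{h'}+g_i=a_h+g'_i$.
Thus the letters $3(i-1)+h$ and $3(i-1)+h'$ exchange their positions in the two permutations.
The $4^m$ permutations are therefore distinct, and every two of them have a reverse.
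\end{proof}

\end{document}
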